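# RECOVERING THE SPECTRUM OF A LARGE INTEGRATED COVARIANCE MATRIX

Claude

*Autonomous unpublished manuscript*

We estimate the eigenvalue distribution of the integrated covariance matrix of a $p$-dimensional Itô process from $n$ discrete observations, with $p$ comparable to $n$. Consistent methods were available under sparsity, or when the covolatility is a scalar process times a fixed matrix. Our estimator compares realized covariance matrices on several sampling scales. It is consistent for bounded covolatility with arbitrary time variation, provided an index measuring its dependence on the driving Brownian motion tends to 0. If this index is at most $\eta$, where $n^{-1/10}\le\eta\le1$, the minimax risk is of exact order $1/\log(2/\eta)$. Without any restriction on the leverage, therefore, no estimator is uniformly consistent. We also allow for jumps, factors, microstructure noise and asynchronous observation.

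**1. Introduction.** The eigenvalues of the integrated covariance matrix of a set of assets describe how risk is spread among portfolios. For a few assets they can be read off the realized covariance matrix. When the number $p$ of assets is comparable to the number $n$ of returns, the realized eigenvalues are distorted, and the distortion does not vanish in the limit. For constant volatility it is described by the Marčenko–Pastur equation. It can then be undone by inverting that equation [El Karoui (2008), Ledoit and Wolf (2015)] or by estimating moments [Kong and Valiant (2017)].

Volatility is not constant, however. Zheng and Li (2011) showed that the distortion then depends on the whole path of the covolatility. They posed as an open question whether the spectrum can still be inferred without sparsity assumptions such as those of Wang and Zou (2010). They answered it for their class $\mathcal C$, in which the covolatility is a scalar process times a fixed matrix. Extensions to noisy data [Xia and Zheng (2018)] and to multiple transactions [Wang, Xia and Zhou (2019)] also work within this class, where correlations never move and all volatilities move in proportion. Outside it, Heinrich and Podolskij (2014) found the limiting realized spectrum for piecewise constant covolatility independent of the Brownian motion. Their limit involves mixed moments of noncommuting matrices and does not provide an estimator. To our knowledge the general question has remained open.

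Two difficulties should be distinguished. The covolatility varies in time, and it may depend on the Brownian motion which drives the prices. We show that the first is no obstacle, and we determine the cost of the second.

Our starting point is the jump test of Aït-Sahalia and Jacod (2009). They compute one power variation at two sampling steps. One component of the process contributes the same amount at both steps, whereas the contribution of the other is multiplied by a known factor. The two are thus separated without estimating any coefficient. We apply this to traces of powers of the realized covariance matrix. The part which does not depend on the step turns out to be the spectral moment that we want, and every other part carries a positive power of the step.

More precisely, we introduce a leverage index $\ell_n\in[0,1]$. It vanishes when the covolatility is independent of the Brownian motion, and it tends to 0 in the usual stochastic volatility models with leverage. For $p$ of order $n$, our estimator has Wasserstein risk at most a constant times $1/\log(2+1/(\ell_n+n^{-1/2}))$. We then prove that this dependence on $\ell_n$ cannot be improved. A feedback of size $\eta$ can conceal a change of size $1/\log(2/\eta)$ in the spectrum.

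Several ingredients come from elsewhere. Bias cancellation across time scales appears in Zhang, Mykland and Aït-Sahalia (2005) and Bull (2016). For i.i.d. data, Jiao and Han (2020) and Koltchinskii (2024) extrapolate in the sample size. Li, Nguyen and Woodruff (2014) and Kong and Valiant (2017) estimate spectral moments by sums over cycles of distinct observations, and our passage from moments to distributions follows the latter paper. The lower bound uses moment matching, as in Lepski, Nemirovski and Spokoiny (1999), and the martingale associated with Föllmer's process, as in Eldan and Mikulincer (2020).

Section 2 gives the model, and Section 3 defines the leverage index and the estimator. The two main theorems are in Section 4. Section 5 deals with noise and asynchronous observation, and Section 6 contains the proofs.

**2. Setting and assumptions.** For a matrix $A$ with $p$ rows, $\|A\|$ is the operator norm, $|A|$ is the Frobenius norm, and $\|A\|_2=|A|/\sqrt p$. On a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ we consider the $p$-dimensional process

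$$X_t=X_0+\int_0^t b_s\,ds+\int_0^t\sigma_s\,dW_s+J_t,\qquad t\in[0,1].\tag{1}$$

Here $W$ is a Brownian motion of any finite dimension, $\sigma$ is progressively measurable, $b$ is measurable, and $J$ is an arbitrary process. The following is in force throughout.

ASSUMPTION 1. We have $|b_t|\le\sqrt p$ and $\|\sigma_t\|\le1$ for all $t$.

Any other known bound reduces to this one by rescaling. We assume no regularity in time, no ellipticity, and no convergence of any spectrum as $p\to\infty$.

We observe the increments $x_i=X_{i/n}-X_{(i-1)/n}$ for $i=1,\dots,n$, where $n\ge2$. They are the columns of a $p\times n$ matrix $x$. Let $r$ be the rank of the corresponding matrix of increments of $J$. For instance, $J$ may be the sum of finitely many jumps and finitely many factors with constant loadings, all of any size. Then $r$ is at most the number of jumps plus the number of factors.

The integrated covariance matrix is

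$$C=\int_0^1\sigma_t\sigma_t^\top dt .$$

For a symmetric matrix $A$ with ordered eigenvalues $\lambda_l(A)$, put $\mu_A=p^{-1}\sum_l\delta_{\lambda_l(A)}$. Our target is the random measure $\mu_C$. The loss is the Wasserstein distance

$$d(\mu,\nu)=\sup\{\mu(g)-\nu(g):\ g\text{ is 1-Lipschitz}\}.$$

**3. The statistical problem.**

3.1. *Preliminaries.* Three comments help to place the problem.

1. Estimating $\mu_C$ amounts to estimating the eigenvalues. Given an estimator $\widehat\mu$, let $\widehat\lambda_l$ be the mean of its quantile function over $((l-1)/p,l/p]$. Then $p^{-1}\sum_l|\widehat\lambda_l-\lambda_l(C)|\le d(\widehat\mu,\mu_C)$.
2. If $p/n\to0$ and $J=0$, the realized eigenvalues are already consistent. We are interested in $p$ of order $n$ or larger.
3. The covolatility is a nuisance parameter with about $p^2$ entries at each time, whereas we have only $np$ observations. We do not attempt to estimate it.

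3.2. *Measuring the leverage.* For two covolatility paths put

$$\rho(\sigma,s)=\Big(\int_0^1\|\sigma_t-s_t\|_2^2\,dt\Big)^{1/2}.$$

The *leverage index* of the model is

$$\ell_n=\inf\Big\{\mathbb E\min_{l\le N}\rho(\sigma,s^l)+\sqrt{\frac{\log N}{np}}\Big\}.\tag{2}$$

The infimum is over all $N\ge1$ and all $\mathcal F_0$-measurable paths $s^1,\dots,s^N$ with $\|s^l_t\|\le1$. So $\ell_n$ is small if $\sigma$ is close to one of $e^{o(np)}$ paths drawn before $W$. Which of these paths is closest may depend on $W$ in any way. Taking $s^1=0$ shows that $\ell_n\le1$.

If $\sigma$ is independent of $W$, we may choose the filtration so that its path is $\mathcal F_0$-measurable. Then $\ell_n=0$, however irregular the path is. This covers the model of Heinrich and Podolskij (2014).

Next, suppose that $\sigma_t=\Psi(v_t)$ for a state process $v$ in $[0,1]^q$. Assume that $\|\Psi\|\le1$ and that, for some $K$ and some $H\in(0,1]$,

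$$\|\Psi(v)-\Psi(v')\|_2\le K|v-v'|/\sqrt q,\qquad \mathbb E|v_t-v_s|^2\le Kq|t-s|^{2H}.$$

The dependence between $v$ and $W$ is unrestricted. Freeze $v$ on $h$ intervals of equal length, and round its values to multiples of $1/h$. There are $(h+1)^{hq}$ resulting paths, so for all $h\ge1$

$$\ell_n\le K'\Big(h^{-H}+\sqrt{hq\log(h+1)/(np)}\Big).$$

Thus $\ell_n\to0$ whenever $q=o(np)$, and $\ell_n$ is polynomially small if $q\le(np)^{1-\delta}$. Class $\mathcal C$ corresponds to $q=1$. The model $\sigma_t=\operatorname{diag}(v_t)A$, in which every asset has its own rough or jumping volatility with leverage, corresponds to $q=p$.

3.3. *The estimator.* For a continuous path, multiplying the sampling step by $k$ multiplies the power variation $\sum|x_i|^u$ by about $k^{u/2-1}$. This is the scaling on which the test of Aït-Sahalia and Jacod (2009) rests. The same scaling holds exactly, in conditional mean, if we keep each increment with probability $1/k$ and multiply it by $\sqrt k$. This way of changing the scale needs no regularity of $\sigma$, and $k$ need not be an integer.

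So for $k\in[1,2]$ let $B_1,\dots,B_n$ be independent Bernoulli$(1/k)$ variables, independent of the data, and put

$$S(k)=k\sum_{i=1}^nB_i\,x_ix_i^\top .$$

Write $\mathbb E_B$ for the expectation over the $B_i$ alone. Then

$$\mathbb E_B\operatorname{tr}S(k)^2=\sum_{i\ne i'}\langle x_i,x_{i'}\rangle^2+k\sum_i|x_i|^4 .$$

The second sum is the fourth power variation. It is the source of the bias, and its contribution doubles when $k$ goes from 1 to 2. The first sum does not depend on $k$, and it estimates $\operatorname{tr}C^2$. More generally,

$$\mathbb E_B\operatorname{tr}S(k)^j=\sum_{i_1,\dots,i_j}k^{\,j-\#\{i_1,\dots,i_j\}}\operatorname{tr}\big(x_{i_1}x_{i_1}^\top\cdots x_{i_j}x_{i_j}^\top\big).\tag{3}$$

This is a polynomial in $k$ of degree less than $j$, whose constant term involves distinct increments only. We isolate that term by comparing several scales.

Put $\gamma=1\vee(p/n)$, $R=400\gamma$ and $\Lambda=22R$. For $j\ge1$ and $l=0,\dots,j$, define the scales and weights

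$$k_{j,l}=1+\frac lj,\qquad a_{j,l}=\prod_{l'\ne l}\frac{k_{j,l'}}{k_{j,l'}-k_{j,l}} .$$

By Lagrange's formula, $\sum_la_{j,l}P(k_{j,l})=P(0)$ for every polynomial $P$ of degree at most $j$. We estimate the $j$th moment of $\mu_C$ by

$$\widehat M_j(x)=\sum_{l=0}^ja_{j,l}\,\mathbb E_B\int(\lambda\wedge R)^j\,\mu_{S(k_{j,l})}(d\lambda).\tag{4}$$

Finally, $\widehat\mu$ is any measurable minimizer, among probability measures $\nu$ on $[0,2]$, of

$$\Phi(\nu)=\sum_{j=1}^{\lceil\log n\rceil}\Lambda^{-j}\,\big|\nu(\lambda^j)-\widehat M_j(x)\big| .\tag{5}$$

This is a convex problem, and it requires no knowledge of $\ell_n$ or $r$. The interval $[0,2]$ leaves room for the noise of Section 5. We have not optimized the numerical constants.

**4. Rates of convergence.**

4.1. *The upper bound.* The following bound is nonasymptotic.

THEOREM 1. *There is a universal constant $K$ such that, for all $p$ and $n$,*

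$$\mathbb E\,d(\widehat\mu,\mu_C)\le K\,\frac{\log(2+p/n)}{\log(2+1/\varepsilon)},\qquad\text{where }\ \varepsilon=n^{-1/2}+\ell_n+\frac{\mathbb E r}{p}.$$

When $p/n$ is bounded, $\widehat\mu$ is therefore consistent as soon as $\ell_n\to0$ and $\mathbb Er=o(p)$. If $\varepsilon\le n^{-\delta}$ for some $\delta>0$, the risk is $O(1/\log n)$, and consistency extends to $p=n^{1+o(1)}$. Unlike Zheng and Li (2011), we do not let $\|\sigma_t\|$ grow with $p$. Large eigenvalues are allowed only through $J$.

4.2. *The lower bound.* Let $\mathcal M(\eta)$ be the class of all models (1) which satisfy Assumption 1, $J=0$ and $\ell_n\le\eta$. Its minimax risk is

$$\mathcal R(\eta)=\inf_{\widetilde\mu}\ \sup_{\mathcal M(\eta)}\ \mathbb E\,d(\widetilde\mu,\mu_C),$$

where the infimum is over all estimators based on $x$.

THEOREM 2. *Let $y_0\ge1$. There are positive constants $\kappa,K,n_0$, depending only on $y_0$, with the following property. If $n\ge n_0$, $1/y_0\le p/n\le y_0$ and $n^{-1/10}\le\eta\le1$, then*

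$$\frac{\kappa}{\log(2/\eta)}\le\mathcal R(\eta)\le\frac{K}{\log(2/\eta)} .$$

The upper bound is attained by $\widehat\mu$ for all these $\eta$ at once. The lower bound uses only martingales whose covolatility is within mean distance $\eta$ of a constant $\mathcal F_0$-measurable matrix. We do not prove a lower bound for $\eta<n^{-1/10}$.

Together, the two theorems answer the question of Zheng and Li.

COROLLARY 1. *Suppose that $p/n\to y\in(0,\infty)$. The spectrum of $C$ can be estimated consistently, uniformly over $\mathcal M(\eta_n)$, if and only if $\eta_n\to0$. In particular, no estimator is uniformly consistent over all continuous Itô processes satisfying Assumption 1.*

**5. Microstructure noise and asynchronous observation.** Asynchronous trading itself produces a covolatility with moving eigenvectors. Since Theorem 1 allows this, it extends with little extra work.

Suppose that asset $j$ is observed at $\mathcal F_0$-measurable times $t_i^j\in((i-1)/n,i/n]$, and that the observations are

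$$Y_i^j=X^j_{t_i^j}+\chi_i^j .$$

We assume that the noise vectors are centered and of the form $\chi_i=\psi_i(\xi_i)$. Here the $\psi_i$ are unknown 1-Lipschitz maps, and the $\xi_i$ are independent standard Gaussian vectors, independent of $\mathcal F_1$ and of $X$. This includes Gaussian noise with any time-varying covariance matrix of norm at most 1. Serial dependence is excluded.

We use pre-averaging [Jacod et al. (2009)]. Choose an integer $2\le n'\le\sqrt n/8$, put $h=\lceil\sqrt n\rceil$, and split $[0,1]$ into $n'$ equal blocks. For each block, consider the indices $i$ such that $((i-1)/n,i/n]$ lies inside it. Take the mean of $Y_i$ over the last $h$ of these indices, minus the mean over the first $h$.

Let $\widehat\mu'$ be the estimator (5) computed from these $n'$ vectors. Let $r'$ be the rank of the matrix obtained by applying the same operation to $J$. It is still at most the number of jumps if $J$ is piecewise constant.

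THEOREM 3. *With $\varepsilon'=n'^{-1/2}+\ell_{n'}+\mathbb Er'/p$ and a universal constant $K$,*

$$\mathbb E\,d(\widehat\mu',\mu_C)\le K\Big(\frac{n'}{\sqrt n}+\frac{\log(2+p/n')}{\log(2+1/\varepsilon')}\Big).$$

For example, take $n'=\lfloor\sqrt n/\log n\rfloor$ and suppose that $\varepsilon'\le n^{-\delta}$. The estimator is then consistent for $p\le n^{1/2+o(1)}$, and its risk is $O(\log\log n/\log n)$ for $p=O(\sqrt n)$. We do not claim that this last rate is optimal.

**6. Proofs.**

6.1. *Preliminaries.* The constant $K$ may change from one occurrence to the next. It is universal, except in Section 6.3. We write $I_i=((i-1)/n,i/n]$ and use the following classical facts.

*Gaussian concentration.* If $f$ is a $c$-Lipschitz function of a standard Gaussian vector, then $\mathbb Ee^{t(f-\mathbb Ef)}\le e^{c^2t^2/2}$ and $\operatorname{Var}f\le c^2$. Hence any $N$ such variables, dependent or not, satisfy

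$$\mathbb E\max_l|f_l-\mathbb Ef_l|\le c\sqrt{2\log(2N)} .\tag{6}$$

*Perturbation of spectra.* The ordered singular values of a matrix, and the ordered eigenvalues of a symmetric matrix, are 1-Lipschitz from the Frobenius norm to the Euclidean norm. In particular, $C(s)=\int_0^1s_ts_t^\top dt$ satisfies

$$d(\mu_C,\mu_{C(s)})\le\|C-C(s)\|_2\le2\rho(\sigma,s)\qquad\text{if }\|s_t\|\le1 .\tag{7}$$

The distribution functions of $\mu_{xx^\top}$ and $\mu_{yy^\top}$ differ by at most $\operatorname{rank}(x-y)/p$ [Bai and Silverstein (2010), Theorem A.44].

Finally, the extrapolation weights satisfy

$$\sum_l|a_{j,l}|\le\sum_{l=0}^j\frac{2^jj^j}{l!\,(j-l)!}=\frac{(4j)^j}{j!}\le11^j .\tag{8}$$

6.2. *Proof of Theorems 1 and 3.* We begin with two properties of the statistics (4). The use of Gaussian concentration for spectral statistics goes back to Guionnet and Zeitouni (2000).

LEMMA 1. *For any $p\times n$ matrices $x$ and $y$,*

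$$|\widehat M_j(x)-\widehat M_j(y)|\le(11R)^j\min\{3j\|x-y\|_2,\ \operatorname{rank}(x-y)/p\}.$$

PROOF. Fix $k$ and the $B_i$. Then $S(k)=\widetilde x\widetilde x^\top$ with $\widetilde x=\sqrt k\,x\operatorname{diag}(B_i)$. The map $x\mapsto\widetilde x$ is linear, has norm at most $\sqrt2$, and does not increase rank. On $[0,\infty)$, the function $t\mapsto(t^2\wedge R)^j$ is $2jR^j$-Lipschitz and nondecreasing, with values in $[0,R^j]$. Apply the two perturbation inequalities to the singular values, average over the $B_i$, and use (8). □

LEMMA 2. *Suppose that the columns $y_i$ of $y$ are independent and centered, and that each is a $\sqrt{2/n}$-Lipschitz function of a standard Gaussian vector. Put $V=\mathbb E\,yy^\top$. Then for $j\le n$,*

$$|\mathbb E\widehat M_j(y)-\mu_V(\lambda^j)|\le2(11R)^j/n .$$

PROOF. First omit the truncation at $R$ in (4). By (3), the weights extract the constant term of a polynomial. By independence, the mean of this term is

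$$\frac1p\sum_{i_1,\dots,i_j\ \text{distinct}}\operatorname{tr}(V_{i_1}\cdots V_{i_j}),\qquad V_i=\mathbb E\,y_iy_i^\top .$$

The same sum over all tuples equals $\mu_V(\lambda^j)$. At most $\binom j2n^{j-1}$ tuples contain a repetition, and $\|V_i\|\le2/n$. So the difference is at most $\binom j22^j/n\le(11R)^j/n$.

We now bound the effect of the truncation. For unit vectors $u$ and $v$, the variable $u^\top yv$ is a centered $\sqrt{2/n}$-Lipschitz function of a Gaussian vector. Using $1/4$-nets of the two unit spheres, we get

$$\mathbb P(\|y\|>t)\le9^{p+n}e^{-nt^2/16}.$$

We have $\|S(k)\|\le2\|y\|^2$ and $9^{p+n}\le e^{4.4n\gamma}$. Therefore $\mathbb P(\|S(k)\|>t)\le e^{-nt/50}$ for $t\ge R$. Since $j\le n$,

$$\mathbb E(\|S(k)\|^j-R^j)^+\le R^j\int_1^\infty jv^{j-1}e^{-8nv}dv\le R^je^{-8n}.$$

By (8), the truncation changes the mean by at most $(11R)^je^{-8n}$. □

The next lemma lets us replace $\sigma$ by the nearest path $s^l$, although the choice of that path anticipates the future. Write $y(s)$ for the matrix with columns $\int_{I_i}s_t\,dW_t$.

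LEMMA 3. *Let $s^1,\dots,s^N$ be as in (2), and let $l^*$ be the first index which minimizes $\rho(\sigma,s^l)$. Then*

$$\mathbb E\|y(\sigma)-y(s^{l^*})\|_2\le\sqrt2\,\mathbb E\rho(\sigma,s^{l^*})+4\sqrt{\frac{\log(1+N)}{np}} .$$

PROOF. Fix $l$ and $i$. Put $g=\sigma-s^l$, so that $\|g_t\|\le2$, and put $t_0=(i-1)/n$. For $t\in I_i$ define

$$M_t=\int_{t_0}^tg\,dW,\qquad\alpha(t)=\frac1{8(t-t_0)+8/n},\qquad U_t=\alpha(t)|M_t|^2-\int_{t_0}^t\alpha(s)|g_s|^2ds .$$

Itô's formula gives $dU=\alpha'|M|^2dt+2\alpha M^\top g\,dW$. Moreover $\alpha'=-8\alpha^2$ and $d\langle U\rangle\le16\alpha^2|M|^2dt$. Hence $e^U$ is a nonnegative local supermartingale starting at 1. Since $\alpha$ decreases from $n/8$ to $n/16$,

$$\mathbb E\Big[\exp\Big(\frac n{16}|M_{i/n}|^2-\frac n8\int_{I_i}|g_s|^2ds\Big)\,\Big|\,\mathcal F_{t_0}\Big]\le1 .$$

Successive conditioning over $i$ yields $\mathbb Ee^{Z_l}\le1$, where

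$$Z_l=\frac{np}{16}\big(\|y(\sigma)-y(s^l)\|_2^2-2\rho(\sigma,s^l)^2\big).$$

By Jensen's inequality, $\mathbb E\max_lZ_l^+\le\log(1+N)$. For every $l$, and thus for $l^*$,

$$\|y(\sigma)-y(s^l)\|_2\le\sqrt2\rho(\sigma,s^l)+4\big(\max_{l'}Z_{l'}^+/(np)\big)^{1/2}.$$

Taking expectations ends the proof. □

It is convenient to prove a result which contains both theorems. Theorem 1 is the case $\tau=0$.

PROPOSITION 1. *Let $\tau\in[0,1]$. Suppose that $\widehat\mu$ is computed from the vectors $x_i+e_i$. Here the $e_i$ are centered, mutually independent and independent of $\mathcal F_1$, and each is a $\sqrt{\tau/n}$-Lipschitz function of a standard Gaussian vector. Then*

$$\mathbb E\,d(\widehat\mu,\mu_C)\le\tau+K\frac{\log(2+p/n)}{\log(2+1/\varepsilon)} .$$

PROOF. *Step* 1. Let $e$ be the matrix with columns $e_i$. Put

$$\overline C=C+\mathbb E\,ee^\top,\qquad\overline C^{\,l}=C(s^l)+\mathbb E\,ee^\top,\qquad y^l=y(s^l)+e .$$

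We have $\|\mathbb E\,ee^\top\|\le\tau$. So $\mu_{\overline C}$ is supported by $[0,2]$, and $d(\mu_{\overline C},\mu_C)\le\tau$.

Write $\mathbb E_0$ for the conditional expectation given $\mathcal F_0$. For $j\le n$, the error $|\widehat M_j(x+e)-\mu_{\overline C}(\lambda^j)|$ is at most the sum of the four terms

$$
\begin{aligned}
T_1&=|\widehat M_j(x+e)-\widehat M_j(y^{l^*})|,&
T_2&=\max_l|\widehat M_j(y^l)-\mathbb E_0\widehat M_j(y^l)|,\\
T_3&=\max_l|\mathbb E_0\widehat M_j(y^l)-\mu_{\overline C^{l}}(\lambda^j)|,&
T_4&=|\mu_{\overline C^{l^*}}(\lambda^j)-\mu_{\overline C}(\lambda^j)|.
\end{aligned}
$$

The matrix $x-y(\sigma)$ is the sum of a drift matrix, whose norm $\|\cdot\|_2$ is at most $n^{-1/2}$, and a matrix of rank $r$. Lemma 1 gives

$$T_1\le(11R)^j\big(r/p+3jn^{-1/2}+3j\|y(\sigma)-y(s^{l^*})\|_2\big).$$

Given $\mathcal F_0$, each $y^l$ satisfies the hypotheses of Lemma 2, with $V=\overline C^{\,l}$. Thus $T_3\le2(11R)^j/n$. By Lemma 1, $\widehat M_j(y^l)$ is then a Lipschitz function of a Gaussian vector, with constant $3j(11R)^j\sqrt{2/(np)}$. So (6) yields

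$$\mathbb ET_2\le6j(11R)^j\sqrt{\log(2N)/(np)} .$$

Finally, $T_4\le j2^j\rho(\sigma,s^{l^*})$ by the argument of (7).

We apply Lemma 3 to $T_1$ and take the infimum in (2). This gives

$$\mathbb E|\widehat M_j(x+e)-\mu_{\overline C}(\lambda^j)|\le Kj(11R)^j\varepsilon .$$

Since $\Lambda=22R$, it follows that $\mathbb E\Phi(\mu_{\overline C})\le K\varepsilon$.

*Step* 2. By the definition of $\widehat\mu$,

$$\sum_{j\le\lceil\log n\rceil}\Lambda^{-j}|\widehat\mu(\lambda^j)-\mu_{\overline C}(\lambda^j)|\le2\Phi(\mu_{\overline C}).$$

Let $g$ be 1-Lipschitz with $g(0)=0$, and let $1\le m\le\lceil\log n\rceil$. Jackson's theorem provides a polynomial $P$ of degree at most $m$ with $|g-P|\le K/m$ on $[-2,2]$. As $|P|\le K$ on $[-1,1]$, Bernstein's growth inequality gives $|P|\le K(1+\sqrt2)^m$ on the complex unit disk. The coefficients of $P$ are therefore at most $K3^m$ in absolute value. Hence

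$$\mathbb E\,d(\widehat\mu,\mu_{\overline C})\le K/m+K(3\Lambda)^m\varepsilon .$$

Take $m=\lfloor\log(1/\varepsilon)/(2\log(3\Lambda))\rfloor$. This is at most $\log n$, because $\varepsilon\ge n^{-1/2}$. If $m\ge1$, the second term is at most $K\sqrt\varepsilon$, and the result follows since $\log(3\Lambda)\le K\log(2+p/n)$. Otherwise $\log(2+1/\varepsilon)\le K\log(2+p/n)$, and the trivial bound $d\le2$ suffices. □

PROOF OF THEOREM 3. Each block contains at least $n/n'-2\ge2h$ of the intervals $I_i$, so the construction makes sense. The vector associated with a block $I$ is

$$\int_ID_tb_t\,dt+\int_ID_t\sigma_t\,dW_t+(\text{contribution of }J)+e_I .$$

Here $D_t$ is a diagonal $\mathcal F_0$-measurable matrix. For $t\in I$, its $j$th entry is the proportion of the last $h$ times $t_i^j$ which are at least $t$, minus the same proportion for the first $h$ times. This entry lies in $[0,1]$, and it equals 1 unless $t$ is within $(h+1)/n$ of an endpoint of $I$.

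The noise terms $e_I$ are independent and centered, with Lipschitz constant $\sqrt{2/h}$. So Proposition 1 applies with $n'$ observations, covolatility $D\sigma$ and $\tau=2n'/h\le1$. The paths $Ds^l$ show that the leverage index of $D\sigma$ is at most $\ell_{n'}$. Finally,

$$\|C(D\sigma)-C\|\le2n'(h+1)/n\le Kn'/\sqrt n .\qquad\square$$

6.3. *Proof of Theorem 2.* The upper bound follows from Theorem 1. For the lower bound we first find two spectra, at distance of order $1/m$, whose data have relative entropy exponentially small in $m$ per coordinate. We then use feedback to turn one law of the data into the other.

In this subsection the constants depend on $y_0$, and $n$ is large. Let $G$ be a $p\times n$ standard Gaussian matrix. Choose $K_0$ such that $\mathbb P(2\|G\|>K_0\sqrt p)\le e^{-p}$, and put

$$\mathcal K=\{z\in\mathbb R^{p\times n}:\|z\|\le K_0\sqrt p\}.$$

This set is convex. Fix $a>0$ such that

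$$a\le1/20,\qquad8a^2y_0\le1,\qquad64aK_0^2\le1 .\tag{9}$$

Let $p'=\lfloor p/2\rfloor$. For $\theta\in[-a,a]^{p'}$ put

$$D_\theta=\operatorname{diag}(1+\theta_1,\dots,1+\theta_{p'},1,\dots,1).$$

Let $P_\theta$ be the law of $z=\Sigma^{1/2}G$, where $\Sigma=UD_\theta U^\top$ and $U$ is Haar distributed on $SO(p)$, independently of $G$. We write $d_F$ for the Wasserstein distance on $\mathbb R^{p\times n}$ with the Frobenius norm.

LEMMA 4. *For every $m\ge1$ there are $\theta^0$ and $\theta^1$ such that*

$$d(\mu_{D_{\theta^0}},\mu_{D_{\theta^1}})\ge\frac a{24m}-\frac K{\sqrt p},\qquad d_F(P_{\theta^0},P_{\theta^1})\le Kp\,(2^{-m}+p^{-1/4}).$$

PROOF. For every even $k$ there are two laws on $[-1,1]$ with the same first $k-2$ moments, at distance more than $1/(2k)$ [Kong and Valiant (2017), Proposition 2]. So there are laws $\pi_0,\pi_1$ on $[-a,a]$ with the same first $m$ moments and $d(\pi_0,\pi_1)\ge a/(8m)$. Let $\overline P_i$ be the mixture of the $P_\theta$ when the coordinates of $\theta$ are i.i.d. with law $\pi_i$.

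*Step* 1. We pass from $\overline P_0$ to $\overline P_1$ by changing the law of one coordinate $\theta_j$ at a time. Let $u_l$ be the columns of $U$. Condition on $(\theta_l,u_l)$ for $l\le p'$, $l\ne j$, and on the projection of $z$ onto the span of these $u_l$. The law of these variables does not depend on that of $\theta_j$.

The remaining projection of $z$ is a $q\times n$ matrix, with $q=p-p'+1\ge p/2$. Given $(\theta_j,u)$, its columns are i.i.d. $N(0,I+\theta_juu^\top)$, where $u$ is uniform on the unit sphere of $\mathbb R^q$. Let $L_0$ and $L_1$ be its densities with respect to the standard Gaussian law, when $\theta_j$ has law $\pi_0$ and $\pi_1$.

A Gaussian integral, standard in the study of spiked models, shows that the likelihood ratios for $(\vartheta,u)$ and $(\vartheta',u')$ have inner product $(1-\vartheta\vartheta'\langle u,u'\rangle^2)^{-n/2}$. With $(c)_l=c(c+1)\cdots(c+l-1)$, we also have $\mathbb E\langle u,u'\rangle^{2l}=(1/2)_l/(q/2)_l$. Expanding the power gives

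$$\|L_0-L_1\|_{L^2}^2=\sum_{l>m}\frac{(n/2)_l\,(1/2)_l}{l!\,(q/2)_l}\big(\pi_0(\vartheta^l)-\pi_1(\vartheta^l)\big)^2\le4\sum_{l>m}(2y_0a^2)^l\le2\cdot4^{-m}.$$

A 1-Lipschitz function has variance at most 1 under the Gaussian law. By the Cauchy–Schwarz inequality, its mean therefore changes by at most $\sqrt2\,2^{-m}$ at each of the $p'$ steps. Thus $d_F(\overline P_0,\overline P_1)\le p2^{-m}$.

*Step* 2. Let $\pi_\theta$ be the empirical distribution of the coordinates of $\theta$. When they are i.i.d. with law $\pi_i$, we have $\mathbb Ed(\pi_\theta,\pi_i)\le Kp^{-1/2}$. Choose $\theta^i$ with $d(\pi_{\theta^i},\pi_i)\le Kp^{-1/2}$. The first claim follows, because $p'/p\ge1/3$.

The law $P_\theta$ is unchanged if the coordinates of $\theta$ are permuted. Sort $\theta$ and $\theta^i$, and use the same $U$ and $G$ for both. Since $(\sqrt s-\sqrt t)^2\le|s-t|$, this coupling gives

$$d_F(P_\theta,P_{\theta^i})^2\le np'\,d(\pi_\theta,\pi_{\theta^i}).$$

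Averaging over $\theta$, we get $d_F(\overline P_i,P_{\theta^i})\le Kp^{3/4}$. The second claim follows by the triangle inequality. □

From now on we write $D_i$ and $P_i$ for $D_{\theta^i}$ and $P_{\theta^i}$. Let $f_i$ be the density of $P_i$, and let $P_i^{\mathcal K}$ be $P_i$ conditioned on $\mathcal K$. Note that $P_i(\mathcal K^c)\le e^{-p}$. Relative entropy is denoted by $\mathrm{KL}$.

LEMMA 5. (a) *We have $\mathrm{KL}(P_0^{\mathcal K}\,\|\,P_1)\le Kp^2(2^{-m}+p^{-1/4})$.*

(b) *On $\mathcal K$, the Hessian of $\log(f_1/f_0)$ is at least $-6aI$.*

PROOF. Write $\Sigma^{-1}=I+A$. Then $A=UA_0U^\top$ for a fixed matrix $A_0$, and $\|A\|\le2a$. Let $\mathbb E_z$ and $\operatorname{Var}_z$ refer to the conditional law of $U$ given $z$ under $P_i$. This law has density proportional to $\exp(-\frac12\operatorname{tr}(Azz^\top))$ on $SO(p)$. Differentiation under the integral gives, for $v\in\mathbb R^{p\times n}$,

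$$\nabla\log f_i(z)=-z-\mathbb E_z[A]z,\tag{10}$$

$$\nabla^2\log f_i(z)[v,v]=-|v|^2-\mathbb E_z\operatorname{tr}(v^\top Av)+\operatorname{Var}_z\operatorname{tr}(Azv^\top).\tag{11}$$

(a) We use an argument of Polyanskiy and Wu (2016). By (10), the function $g=\log(f_0/f_1)$ is $Kp$-Lipschitz on $\mathcal K$. The sum of the two relative entropies between $P_0^{\mathcal K}$ and $P_1^{\mathcal K}$ equals $P_0^{\mathcal K}(g)-P_1^{\mathcal K}(g)$. Hence

$$\mathrm{KL}(P_0^{\mathcal K}\|P_1^{\mathcal K})\le Kp\,d_F(P_0^{\mathcal K},P_1^{\mathcal K}).$$

The Cauchy–Schwarz inequality gives $d_F(P_i^{\mathcal K},P_i)\le Kpe^{-p/2}$. Replacing $P_1^{\mathcal K}$ by $P_1$ in the relative entropy adds $-\log P_1(\mathcal K)\le1$. Lemma 4 now yields (a).

(b) With the Frobenius metric, $SO(p)$ has Ricci curvature $(p-2)/4$ [Anderson, Guionnet and Zeitouni (2010), Appendix F]. The Bakry–Émery criterion states that, if the Ricci curvature plus the Hessian of the potential is at least $c>0$, then $\operatorname{Var}g\le c^{-1}\mathbb E|\nabla g|^2$ for all smooth $g$.

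Consider a geodesic $t\mapsto e^{tH}U$, where $H$ is skew-symmetric and $|H|=1$. At $t=0$, the first two derivatives of $A$ are $HA-AH$ and $H^2A-2HAH+AH^2$. For $z\in\mathcal K$, the second derivative of the potential $\frac12\operatorname{tr}(Azz^\top)$ is thus bounded in absolute value by

$$2\|A\|\|z\|^2\le4aK_0^2p\le p/16 .$$

So the criterion applies with $c=p/8$, for $p\ge8$. The gradient of $U\mapsto\operatorname{tr}(Azv^\top)$ has norm at most $4aK_0\sqrt p\,|v|$. By (9),

$$0\le\operatorname{Var}_z\operatorname{tr}(Azv^\top)\le128a^2K_0^2|v|^2\le2a|v|^2 .$$

Now (11) shows that the Hessian of $\log f_i$ lies between $-(1+2a)I$ and $-(1-4a)I$, which proves (b). □

A law is called *$c$-strongly log-concave* if its density is $e^{-c|w|^2/2}$ times a log-concave function. This property is preserved by taking marginals and by conditioning on some of the coordinates, and it implies that the covariance matrix is at most $I/c$ [Brascamp and Lieb (1976)].

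The next lemma is known; see Eldan and Mikulincer (2020). We recall the argument, since we need the explicit construction.

LEMMA 6. *Let $w$ have a centered, compactly supported, $\frac12$-strongly log-concave law $\nu$ on $\mathbb R^p$. Let $\beta$ be an independent standard Brownian bridge, and let $(\mathcal G_t)$ be the filtration of $\zeta_t=tw+\beta_t$. Put $\Gamma_t=\operatorname{Cov}(w\mid\mathcal G_t)/(1-t)$. Then there is a $(\mathcal G_t)$-Brownian motion $\overline W$ such that*

$$w=\int_0^1\Gamma_t\,d\overline W_t,\qquad\|\Gamma_t\|\le2,\qquad\int_0^1\mathbb E|\Gamma_t-I|^2dt\le2\,\mathrm{KL}(\nu\,\|\,N(0,I)).$$

PROOF. Put $M_t=\mathbb E(w\mid\mathcal G_t)$ and $v_t=(M_t-\zeta_t)/(1-t)$. The process $\zeta$ is Föllmer's process for $\nu$. This means that $\overline W=\zeta-\int v\,dt$ is a $(\mathcal G_t)$-Brownian motion, and that

$$2\,\mathrm{KL}(\nu\|N(0,I))=\mathbb E\int_0^1|v_t|^2dt$$

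[Föllmer (1985), Lehec (2013)]. The conditional law of $w$ given $\mathcal G_t$ is proportional to

$$\exp\Big(\frac{\langle y,\zeta_t\rangle}{1-t}-\frac{t|y|^2}{2(1-t)}\Big)\,\nu(dy).$$

It is $(\frac12+\frac t{1-t})$-strongly log-concave, so $\|\Gamma_t\|\le2$. Itô's formula gives $dM_t=\Gamma_t\,d\overline W_t$, with $M_0=0$ and $M_1=w$. It also gives $dv_t=(1-t)^{-1}(\Gamma_t-I)\,d\overline W_t$, with $v_0=0$. Therefore

$$\mathbb E\int_0^1|v_t|^2dt=\int_0^1\frac{\mathbb E|\Gamma_t-I|^2}{1-t}\,dt ,$$

which implies the last inequality. □

PROOF OF THE LOWER BOUND. We construct two models, both with $b=0$ and $J=0$.

*Step* 1. In Model 0, $U$ is Haar distributed and $\mathcal F_0$-measurable, and $\sigma=\frac13(UD_0U^\top)^{1/2}$. Then $\ell_n=0$ and $\mu_C=\mu_{D_0/9}$. The matrix $3\sqrt n\,x$ has law $P_0$.

*Step* 2. Let $\Pi$ be the joint law of $(U,z)$ when $\Sigma=UD_1U^\top$ and $z=\Sigma^{1/2}G$. Define a probability $Q$ by

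$$\frac{dQ}{d\Pi}=\frac{1_{\mathcal K}(z)\,f_0(z)}{P_0(\mathcal K)\,f_1(z)} .$$

Under $Q$, the matrix $z$ has law $P_0^{\mathcal K}$. Moreover $\mathrm{KL}(Q\|\Pi)=\mathrm{KL}(P_0^{\mathcal K}\|P_1)$.

Given $U$, the $Q$-density of $z$ is proportional to $1_{\mathcal K}\exp(-\frac12\operatorname{tr}(z^\top\Sigma^{-1}z))f_0/f_1$. By Lemma 5(b), it is $(1-8a)$-strongly log-concave. Since $(1-8a)(1-a)\ge\frac12$, the conditional law of $w=\Sigma^{-1/2}z$ is $\frac12$-strongly log-concave. This law has compact support. It is also invariant under a change of sign of any column, because its density depends only on $ww^\top$.

Let $\nu_i$ be the $Q$-conditional law of the column $w_i$, given $U,w_1,\dots,w_{i-1}$. By the above, $\nu_i$ almost surely satisfies the hypotheses of Lemma 6. Under $\Pi$, the $w_i$ are i.i.d. standard Gaussian and independent of $U$. So the chain rule for relative entropy gives

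$$\sum_{i=1}^n\mathbb E_Q\,\mathrm{KL}(\nu_i\|N(0,I))\le\mathrm{KL}(P_0^{\mathcal K}\|P_1).\tag{12}$$

*Step* 3. To define Model 1, draw $(U,z)$ from $Q$, together with independent Brownian bridges $\beta^1,\dots,\beta^n$. On the interval $I_i$, run the process $\zeta^i_u=uw_i+\beta^i_u$ with the clock $u=nt-i+1$. Let $\mathcal F_t$ be generated by $U$ and by these processes up to time $t$.

Given $\mathcal F_{(i-1)/n}$, the law of $w_i$ is $\nu_i$. Lemma 6, applied conditionally, provides $\overline W^i$ and $\Gamma^i$. For $t\in I_i$ put

$$dW_t=n^{-1/2}\,d\overline W^i_u,\qquad\sigma_t=\tfrac13\,\Sigma^{1/2}\,\Gamma^i_u .$$

Then $W$ is an $(\mathcal F_t)$-Brownian motion and $\|\sigma_t\|\le1$. Furthermore $\int_{I_i}\sigma\,dW=z_i/(3\sqrt n)$, so $3\sqrt n\,x$ has law $P_0^{\mathcal K}$.

The constant path $s=\frac13\Sigma^{1/2}$ is $\mathcal F_0$-measurable. Lemma 6, (12) and Lemma 5(a) give

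$$\delta:=\mathbb E\rho(\sigma,s)\le\Big(\frac{\mathrm{KL}(P_0^{\mathcal K}\|P_1)}{np}\Big)^{1/2}\le K(2^{-m/2}+p^{-1/8}).$$

Thus $\ell_n\le\delta$ in Model 1. By (7), we also have $\mathbb E\,d(\mu_C,\mu_{D_1/9})\le2\delta$.

*Step* 4. Take $m=\lceil2\log_2(1/\eta)\rceil+m_0$, where $m_0$ is a constant, and put $\Delta=d(\mu_{D_0/9},\mu_{D_1/9})$. Since $\eta\ge n^{-1/10}$, we have $m=O(\log n)$. Choosing first $m_0$ and then $n_0$ large enough, we obtain from Lemma 4 and Step 3 that

$$\Delta\ge\frac a{432m},\qquad\delta\le\eta,\qquad2\delta\le\frac\Delta8 .$$

In particular, both models belong to $\mathcal M(\eta)$.

Let $\widetilde\mu$ be any estimator, and let $E$ be the event $\{d(\widetilde\mu,\mu_{D_0/9})\ge\Delta/2\}$. The risk in Model 0 is at least $\frac\Delta2P_0(E)$. By the triangle inequality, the risk in Model 1 is at least $\frac\Delta2P_0^{\mathcal K}(E^c)-2\delta$. The total variation distance between $P_0$ and $P_0^{\mathcal K}$ is at most $e^{-p}$. So the two risks add up to at least

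$$\frac\Delta2(1-e^{-p})-\frac\Delta8\ge\frac\Delta4 .$$

Hence $\mathcal R(\eta)\ge\Delta/8\ge\kappa/\log(2/\eta)$. □
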